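# Conserving and Gapless Approximations for an Inhomogeneous Bose Gas to Beliaev Order and Beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct self-consistent approximations for a trapped Bose gas at finite temperature that are both conserving and gapless, one for each number of loops. They are Φ-derivable in a pair of canonical fields that reduce to density and phase at long wavelengths and remain regular where the condensate vanishes. The two-loop approximation has the second-order (Beliaev) excitation energies in its own propagator. For a uniform gas on a grid, we prove that the equations have a solution, with bounds independent of the volume, up to temperatures proportional to the density. This solution keeps the phonon form down to zero momentum and frequency. We also show that no finite sum of diagrams in the usual Bose field can be correct to two loops while satisfying the Hugenholtz–Pines relation identically.

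## I. Introduction

The collective modes of trapped condensates shift and damp as the thermal cloud grows [1]. A theory of these effects should respect the conservation laws, and its quasiparticles should have no energy gap. Hohenberg and Martin [2] showed that the standard approximations meet only one of these demands. Griffin [3] extended their analysis to trapped gases. The Hartree–Fock–Bogoliubov (HFB) equations are conserving but have a gap, and the Popov approximation is gapless but not conserving. Beliaev's second-order spectrum [4] appears only in the response functions generated from HFB, whose internal propagators retain the gap. Reference [3] left open how to satisfy both demands at once.

Several partial answers are known. The dielectric formalism gives conserving, gapless response functions built on Hartree–Fock propagators [5]. The gap can be closed with a second chemical potential [6]. It can also be closed by imposing the Ward identity as a constraint [7], although the two-loop equations then appear to lose their solution as the infrared cutoff is removed [8]. Kita [9] and Ivanov, Riek and Knoll [10] found a mean-field functional that is both conserving and gapless. In one dimension it misses the energy at the first order beyond Bogoliubov theory [11].

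Kita extended this functional order by order in the interaction [12], but the expansion proved infrared divergent [13]. His later formulation removes the divergence. Once it is truncated, however, its conserving condensate equation no longer coincides with the Hugenholtz–Pines (HP) relation [13].

In this paper we obtain the following results.

(a) For each $\ell\ge2$ there is a functional, made of finitely many diagrams with at most $\ell$ loops, that is conserving and whose self-consistent propagator has an exact zero mode. This holds in any trap and at any temperature.

(b) For a uniform gas the self-consistent equations have a gapless solution, free of infrared divergences, at every such order and in every dimension.

(c) The approximation reproduces the exact free energy through $\ell$ loops. For $\ell=2$ its quasiparticle energies are Beliaev's.

(d) No finite order of the expansion of Ref. [12], nor any other finite functional of that type, is correct through two loops.

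Our starting point is an old one. Density and phase variables remove the infrared divergences of perturbation theory, as shown by Popov [14], and they have been used on a grid in Refs. [15,16]. The closest earlier work is by Grahl *et al.* [17], who found a massless Goldstone mode in the Hartree approximation to the uniform relativistic O(2) model in polar coordinates. They also met vertices that diverge with the inverse condensate amplitude, and divergent terms from the change of variables that fail to cancel in a truncation. Mixed Cartesian and polar descriptions occur in Ref. [14] and in renormalization group work [18]. To our knowledge, the canonical transformation of Section II and the results (a)–(d) are new.

## II. Self-Consistent Equations of Motion

We regularize the contact interaction on a periodic cubic grid of $V$ sites in $d$ dimensions. The spacing, $\hbar$ and $k_B$ are set to one. Let $\nabla$ be the forward difference and $L=\nabla^\dagger\nabla$. The Hamiltonian is

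$$
\hat H=\sum_i\Big[\hat\psi_i^\dagger\Big(\frac{L}{2m}+U\Big)\hat\psi_i+\frac g2\,\hat\psi_i^\dagger\hat\psi_i^\dagger\hat\psi_i\hat\psi_i\Big],\qquad g>0. \tag{1}
$$

Replacing $\hat\psi$ by a complex number gives the Gross–Pitaevskii function $\mathcal E(\psi)$. At fixed $N=\sum_i|\psi_i|^2$ it has a positive minimizer $\Phi$.

The Hessian of $\mathcal E-\mu N$ for imaginary variations is proportional to $L/2m+U-\mu+g\Phi^2$. This operator annihilates the positive function $\Phi$, which is therefore its nondegenerate ground state. For real variations there is an additional term $2g\Phi^2>0$. The minimum is thus nondegenerate apart from the overall phase.

We fix a constant $\xi\ge0$ and introduce real fields $a$, $b$, $\theta$ and $\pi$ by

$$
\psi=e^{i\theta}(a+ib),\qquad b=\xi L\theta,\qquad \pi=a^2+b^2+2\xi La. \tag{2}
$$

The independent variables will be $x=(\pi,\theta)$. Note that $\sum_i\pi_i=N$. With the operator $K=a+\xi L$, an infinitesimal variation of $\psi$ is

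$$
\delta\psi=e^{i\theta}(\delta a-b\,\delta\theta+iK\delta\theta), \tag{3}
$$

while finite increments obey

$$
2K\,\delta a=\delta\pi-2b\,\delta b-(\delta a)^2-(\delta b)^2. \tag{4}
$$

Hence $x$ is a good coordinate system wherever $K$ is invertible. Iterating (4) gives $a$ as a power series in $\delta\pi$ and $\delta\theta$.

At the minimum, $a=\Phi$ and $b=0$, so that

$$
\langle f,Kf\rangle=\sum\Phi f^2+\xi\sum|\nabla f|^2 .
$$

For $\xi>0$ this is positive even if $\Phi$ vanishes on part of the grid. Ordinary polar variables correspond to $\xi=0$, where $K^{-1}=1/\Phi$ blows up in the thermal cloud. For $k^2\ll\Phi/\xi$, the fields $\pi$ and $\theta$ are the density and the phase. For $k^2\gg\Phi/\xi$, they are rescaled real and imaginary parts of $\psi$.

The new variables are canonical. Allowing $\xi$ to vary as well, we find from (2) and the symmetry of $L$ that

$$
\sum\mathrm{Im}\,\psi^*d\psi=\sum\pi\,d\theta+A\,d\xi-d\sum ab,\qquad A=2\sum a\,L\theta. \tag{5}
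$$

At fixed $\xi$ this gives $\{\pi_i,\theta_j\}=\delta_{ij}$, which we write as $\{x^\alpha,x^\beta\}=J^{\alpha\beta}$. Taking the exterior derivative of (5) and holding $\psi$ fixed gives $dx/d\xi=\{x,A\}$.

In terms of $u=\nabla\theta$, with $b=\xi\nabla^\dagger u$, the energy is

$$
\mathcal E_\xi=\frac1{2m}\sum_{i,\nu}\big|e^{iu_{i\nu}}(a+ib)_{i+\nu}-(a+ib)_i\big|^2+\sum_i\Big[U(a^2+b^2)+\frac g2(a^2+b^2)^2\Big]_i , \tag{6}
$$

where $\nu$ labels the grid directions. It satisfies $\partial_\xi\mathcal E_\xi=\{A,\mathcal E_\xi\}$.

To fix the operator ordering we begin at $\xi=0$, with the number–phase representation

$$
\hat\psi=e^{i\hat\theta/2}\sqrt{\hat\pi}\,e^{i\hat\theta/2},\qquad \hat\pi=\hat n+\tfrac12,\qquad[\hat\pi,\hat\theta]=i. \tag{7}
$$

As in Ref. [15], we treat $\hat\pi$ as continuous. Its discreteness and its lower bound do not enter the expansion about the condensate, which involves only Taylor coefficients at the minimum.

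The Weyl symbol of (7) is $\sqrt\pi\,e^{i\theta}$, and $\hat n(\hat n-1)=\hat\pi^2-2\hat\pi+\frac34$. The Weyl symbol of (1) is therefore $\mathcal E_0-gN+\text{const}$, where $N$ is now the atom number plus $V/2$. The last two terms only shift the energy and the chemical potential, and we drop them.

We pass to $\xi>0$ by the unitary flow $\partial_\xi\hat H_\xi=-i[\hat A,\hat H_\xi]$, which leaves the spectrum unchanged. By Moyal's formula [19], the symbol obeys

$$
\partial_\xi H_\xi=\{A,H_\xi\}-\tfrac1{24}J^{\alpha\alpha'}J^{\beta\beta'}J^{\gamma\gamma'}A_{\alpha\beta\gamma}(H_\xi)_{\alpha'\beta'\gamma'}+\cdots, \tag{8}
$$

where subscripts denote derivatives with respect to $x$. We count orders by taking $N$ large at fixed $gN$ and $\xi^2/N$. Each derivative with respect to $\pi$ then costs a factor $1/N$, and

$$
H_\xi=\mathcal E_\xi+h_1+h_2+\cdots,\qquad h_r=O(N^{1-2r}). \tag{9}
$$

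Each $h_r$ follows from the earlier terms by integrating (8) along the flow of $A$. For the $\ell$-loop approximation we cut the series after $h_{\lfloor\ell/2\rfloor}$ and call the result $H$.

Both $\mathcal E_0$ and $A$ depend on $\theta$ only through $u$, and therefore so does $H$. Let $e$ be the vector with $\delta\pi=0$ and $\delta\theta=1$ on every site. Then at every point $x$, and for any number of indices,

$$
e^\alpha H_{\alpha\beta\cdots\gamma}=0. \tag{10}
$$

We now apply the Φ-derivable construction [20,21] to $H$. The unknowns, defined on the usual time contour, are

$$
X=\langle x\rangle,\qquad G^{\alpha\beta}(t,t')=\langle\mathcal T\,\delta x^\alpha(t)\,\delta x^\beta(t')\rangle .
$$

At equal times $G$ is symmetrized, as Weyl ordering requires. The equations of motion are the stationarity conditions of

$$
\Gamma[X,G]=-\int dt\sum_i\langle\pi_i\dot\theta_i\rangle+\frac i2\mathrm{Tr}\ln G^{-1}-\Lambda[X,G]. \tag{11}
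$$

The first term is bilinear and is evaluated with $X$ and $G$.

In the exact theory [20], $\Lambda$ consists of $\int dt\,(H+\frac12H_{\alpha\beta}G^{\alpha\beta})$ and all two-particle irreducible diagrams. Their lines are $G$, and their vertices are the third and higher derivatives of $H$ at $X$. Our approximation keeps the diagrams with at most $\ell$ loops. For $\ell=2$,

$$
\begin{aligned}
\Lambda={}&\int dt\Big[H+\tfrac12H_{\alpha\beta}G^{\alpha\beta}+\tfrac18H_{\alpha\beta\gamma\delta}G^{\alpha\beta}G^{\gamma\delta}\Big]\\
&-\frac i{12}\int dt\,dt'\,H_{\alpha\beta\gamma}(t)\,G^{\alpha\alpha'}G^{\beta\beta'}G^{\gamma\gamma'}H_{\alpha'\beta'\gamma'}(t').
\end{aligned} \tag{12}
$$

Varying (11) gives the condensate equation and the Dyson equation,

$$
\dot X=J\,\frac{\delta\Lambda}{\delta X},\qquad (J^{-1}\partial_t-\Sigma)\,G=i,\qquad \Sigma=2\frac{\delta\Lambda}{\delta G}. \tag{13}
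$$

For the functional (12),

$$
\Sigma_{\alpha\beta}(t,t')=\big[H_{\alpha\beta}+\tfrac12H_{\alpha\beta\gamma\delta}G^{\gamma\delta}\big]\delta(t,t')-\frac i2H_{\alpha\gamma\delta}(t)\,G^{\gamma\gamma'}G^{\delta\delta'}H_{\beta\gamma'\delta'}(t'). \tag{14}
$$

These equations replace the HFB equations of Ref. [3]. Because the variables are canonical, there is no Jacobian and no vertex contains a time derivative.

In equilibrium we work in imaginary time at fixed $N$, with $\mu$ as a Lagrange multiplier. The overall phase then has undetermined fluctuations. By (10), they drop out of every diagram.

## III. Conservation Laws and the Gapless Spectrum

We first show that (13) is conserving in an arbitrary time-dependent potential, following Baym's method [21]. For any function $f(x)$, we add $\eta(t)f$ to $H$ and define the approximate expectation value $\langle f\rangle=\delta\Lambda/\delta\eta(t)$ at $\eta=0$. If $Q$ is at most quadratic in $x$, this is simply $\langle Q\rangle=Q(X)+\frac12Q_{\alpha\beta}G^{\alpha\beta}(t,t)$.

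For such a $Q$, the transformation $\delta x=\zeta(t)\{x,Q\}$ is affine, and it acts on $X$ and $G$ in the obvious way. The three terms of (11) change as follows.

- The first term changes by $-\int dt\,\zeta\,d\langle Q\rangle/dt$.
- The second is unchanged, since the transformation has unit determinant.
- Each diagram of $\Lambda$ is a full contraction of tensors. Transforming $X$ and $G$ is therefore equivalent to replacing $H$ by $H+\zeta\{H,Q\}$, and $\delta\Lambda=\int dt\,\zeta\langle\{H,Q\}\rangle$.

Since $\Gamma$ is stationary and $\zeta$ is arbitrary,

$$
\frac{d\langle Q\rangle}{dt}=\langle\{Q,H\}\rangle. \tag{15}
$$

Choosing $Q=\pi_i$ gives the continuity equation

$$
\partial_t\langle\pi\rangle=\nabla^\dagger\Big\langle\frac{\partial H}{\partial u}\Big\rangle, \tag{16}
$$

since $-\nabla^\dagger$ is the divergence. The density $|\psi|^2=\pi-2\xi La$ differs from $\pi$ by a divergence, which only redefines the current.

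Momentum conservation requires the continuum form of the theory, and is formal to that extent. There the total momentum is $P=\int\pi\nabla\theta$, which is quadratic. Equation (15) then gives $d\langle P\rangle/dt=-\int\langle|\psi|^2\rangle\nabla U$.

For the energy, we replace $t$ by $t+\zeta(t)$ in $X$ and $G$. The first two terms of (11) are invariant. In $\Lambda$ the substitution can be moved onto the vertices, where it amounts to $\delta H=-\dot\zeta H-\zeta\,\partial_tH$. Stationarity gives

$$
\frac{d\langle H\rangle}{dt}=\langle\partial_tH\rangle. \tag{17}
$$

Response functions obtained by differentiating with respect to $U$ inherit these conservation laws.

Next we show that the same equations are gapless. Each index of $\Sigma$ belongs to a vertex, so (10) gives

$$
\Sigma_{\alpha\beta}(t,t')\,e^\beta=0. \tag{18}
$$

This holds diagram by diagram, for arbitrary $X$ and $G$. The static vector $e$ is therefore an exact zero mode of the Dyson operator in (13). By (3) it is the variation $\delta\psi=i\psi$, the mode that is present in the Popov approximation and absent from HFB [3]. Equation (18) is the HP relation in the present variables. This proves (a).

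A zero mode alone would not exclude a gap just above it, and it does not guarantee that a solution exists. We settle both points for the uniform gas, $U=0$.

Let $n=N/V$, and hold $m$, $gn$ and $s=\xi/\sqrt n$ fixed. Constants denoted by $c$ depend only on these quantities, on $d$ and on $\ell$. The small parameter will be

$$
\lambda=\frac{1+T}{n}. \tag{19}
$$

For any translation-invariant $G$, the uniform state $\pi=n$, $u=0$ solves the condensate equation with a suitable $\mu$. Only the Dyson equation for $k\ne0$ remains.

We use the scaled fields $p=\delta\pi/\sqrt n$ and $q=\sqrt n\,\delta\theta$. Let $\hat k^2$ be the eigenvalue of $L$, and put $\epsilon_k=\hat k^2/2m$ and $z_k=1+s\hat k^2$. By (3) and (4), the quadratic part of $\mathcal E_\xi$ is

$$
\frac12\sum_k\big(B_k|p_k|^2+C_k\hat k^2|q_k|^2\big),\qquad B_k=\frac{\epsilon_k+2gn}{2z_k^2},\qquad C_k=\frac{z_k^2}{m}. \tag{20}
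$$

Its frequencies are the Bogoliubov energies, $E_k^2=B_kC_k\hat k^2=\epsilon_k(\epsilon_k+2gn)$. The quantities $B_k$, $C_k$ and $E_k/\hat k$ are bounded above and below by positive constants.

The vertices involve $q$ only through $\nabla q$. With $D=\mathrm{diag}(1,\nabla)$, the diagrams therefore contain only $\mathcal G=DGD^\dagger$. If $G_0$ is the propagator of (20), the Dyson equation takes the form $G^{-1}=G_0^{-1}+D^\dagger\sigma[\mathcal G]D$. Equivalently,

$$
\mathcal G=\sum_{j\ge0}\big(-\mathcal G_0*\sigma[\mathcal G]\,*\big)^j\,\mathcal G_0, \tag{21}
$$

where $*$ denotes convolution in imaginary time $\tau$. We regard $\mathcal G$ as a continuous function on $0\le\tau\le\beta=1/T$, whose equal-time value is the mean of its two end values. We use the norm

$$
\|\mathcal G\|=\max_k\max\Big\{\int_0^\beta|\mathcal G(k,\tau)|\,d\tau,\ \ \frac{\sup_\tau|\mathcal G(k,\tau)|}{1+T}\Big\}. \tag{22}
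$$

For $\sigma$ we use $\|\sigma\|_1=\max_k\int|\sigma|\,d\tau$, with the instantaneous part included. Three estimates are needed.

(i) *The bare line is bounded.* The elements of $\mathcal G_0$ are bounded in modulus by $E_kf_+/2B_k$, $E_kf_+/2C_k$ and $\hat k|f_-|/2$, where

$$
f_\pm(\tau)=\frac{e^{-E_k\tau}\pm e^{-E_k(\beta-\tau)}}{1-e^{-\beta E_k}} .
$$

We have $\int|f_\pm|\,d\tau\le2/E_k$, $f_+\le1+2T/E_k$ and $|f_-|\le1$. Hence $\|\mathcal G_0\|\le c_0$, independently of $V$ and $T$.

(ii) *The vertices are bounded.* In terms of $p$ and $\nabla q$, a vertex with $j$ legs is $n^{1-j/2}$ times a bounded function of the momenta. For $\mathcal E_\xi$ and $A$ this follows from (4)–(6), which involve only products at a site, translations and the bounded multipliers $\nabla$ and $1/z_k$. By (8), the vertices of $h_r$ obey triangular linear differential equations in $s$. The coefficients and sources are products of bounded vertices, with normalized momentum sums $V^{-1}\sum_k$. These vertices are therefore bounded too, with an extra factor $n^{-2r}$.

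(iii) *The self-energy is small.* A diagram of $\sigma$ with $j$ loops carries the factor $n^{-j}$. Choose a spanning tree of the diagram, fix the time of one external vertex, and integrate the other times along the tree using the first bound in (22). The remaining $j$ lines are estimated by the second bound, and the normalized momentum sums cost nothing. A diagram with $I$ lines thus contributes at most $c\lambda^j\|\mathcal G\|^I$ to $\|\sigma\|_1$. The only terms without loops come from the $h_r$, and they are $O(n^{-2})$.

There are finitely many diagrams, each polynomial in $\mathcal G$. On the ball $\|\mathcal G\|\le2c_0$, and for $\lambda\le1$, we therefore have

$$
\|\sigma[\mathcal G]\|_1\le c\lambda,\qquad \|\sigma[\mathcal G]-\sigma[\mathcal G']\|_1\le c\lambda\|\mathcal G-\mathcal G'\|. \tag{23}
$$

Convolution satisfies $\|\mathcal G_0*\sigma*\mathcal G\|\le c\|\mathcal G_0\|\,\|\sigma\|_1\|\mathcal G\|$. For $\lambda$ below a constant $\lambda_0$, the right side of (21) thus maps the ball into itself and is a contraction. There is exactly one solution in the ball, and iteration from Bogoliubov theory converges to it.

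For this solution, $|\sigma(k,i\omega)|\le c\lambda$ at every momentum and Matsubara frequency. It follows that

$$
G^{-1}(k,i\omega)=\begin{pmatrix}B_k+O(\lambda)&\omega+O(\lambda\hat k)\\-\omega+O(\lambda\hat k)&C_k\hat k^2+O(\lambda\hat k^2)\end{pmatrix},
$$

and hence

$$
\det G^{-1}(k,i\omega)=(\omega^2+E_k^2)\,[1+O(\lambda)]. \tag{24}
$$

The error is uniform in $k$, $\omega$ and $V$. A gap would add a constant to $\omega^2+E_k^2$, which (24) excludes at every scale. This proves (b).

The condition $\lambda<\lambda_0$ allows temperatures up to a fixed multiple of $n$. In three dimensions this is a fixed fraction of the transition temperature on the grid.

## IV. Comparison with Beliaev Theory and with Cartesian Approximations

We return to an arbitrary trap on a fixed grid, and take $N$ large at fixed $T$. With $X$ measured by $(\pi/N,\theta)$ and the fluctuations by $(\delta\pi/\sqrt N,\sqrt N\,\delta\theta)$, a vertex with $j$ legs is of order $N^{1-j/2}$. A diagram of $\Lambda$ with $j$ loops is then of order $N^{1-j}$.

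At $1/N=0$, Eqs. (13) reduce to the Gross–Pitaevskii equation and the Bogoliubov equation $G=G_0[X]$. Their linearization is triangular, and it is invertible because the minimum of $\mathcal E$ is nondegenerate at fixed $N$. The corrections are analytic in $X$, $G$ and $1/N$, by the estimates of Section III with momenta replaced by sites. The implicit function theorem therefore gives, for large $N$, a unique solution near Bogoliubov theory, analytic in $1/N$.

The exact expansion obeys the same equations with all diagrams and all $h_r$ included. Every omitted term of $\Lambda$ is $O(N^{-\ell})$. It changes the Dyson equation at order $N^{-\ell}$ and the scaled condensate equation at order $N^{-\ell-1}$. The free energy $F$ is the stationary value of the functional. As expansions in $1/N$, we thus have

$$
F-F_{\rm exact}=O(N^{-\ell}),\qquad G-G_{\rm exact}=O(N^{-\ell}), \tag{25}
$$

where $F$ is of order $N$ and $G$ is of order one. For $\ell=2$, both are correct through the first order beyond Bogoliubov theory. At this order $h_1$ contributes only a temperature-independent constant to $F$, so the spectrum can be computed from (6) alone.

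To identify the spectrum, suppose that the Bogoliubov energies $E_j$ satisfy no relation $\sum m_jE_j=0$ with integers $0<\sum|m_j|\le4$. Through order $1/N$, the exact levels $E(\mathbf n)$ are then labelled by quasiparticle occupation numbers.

Consider the correlation function of any number-conserving observable that couples linearly to mode $j$. Its leading pole comes from the transitions $n_j\to n_j+1$, with relative weights $(n_j+1)e^{-\beta E(\mathbf n)}$. Expanding the exact spectral sum in $1/N$ produces a double pole at $E_j$. Its coefficient, divided by the leading residue, is

$$
\Delta E_j=\frac{\sum_{\mathbf n}(n_j+1)e^{-\beta E(\mathbf n)}\,\big[E(\mathbf n+\mathbf 1_j)-E(\mathbf n)-E_j\big]}{\sum_{\mathbf n}(n_j+1)e^{-\beta E(\mathbf n)}}, \tag{26}
$$

taken at order $1/N$. This is the shift of the line centre, and it depends neither on the observable nor on the choice of variables.

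In a Dyson equation, the same coefficient is the self-energy correction evaluated at $E_j$. By (25), the self-energy (14) gives exactly (26). So does the second-order Beliaev theory, in the number-conserving form appropriate to a trap [22]. The two spectra therefore agree.

The damping amplitudes agree as well. After the normal modes have been matched, a canonical change of variables alters the cubic part of the Hamiltonian by $\{H^{(2)},S\}$, where $H^{(2)}$ is the quadratic part and $S$ is cubic. The coefficients of this bracket are proportional to $E_j\pm E_k\pm E_l$, which vanishes for an energy-conserving process. The last term of (14) thus contains the usual amplitudes for Beliaev and Landau damping. This completes (c).

By (3) and (4), the fluctuations of $\psi$ and of the density are linear in $\delta x$ at leading order. The poles of $G$ are therefore common to the single-particle and density correlation functions.

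We now show that this accuracy cannot be reached with finitely many diagrams in the original field. Let $\phi$ be the two-component real mean field, $G$ its propagator and $R$ the generator of phase rotations, with $R^TR=1$. For a functional $\Lambda[\phi,G]$, put $\eta=\delta\Lambda/\delta\phi$ and $\Sigma=2\delta\Lambda/\delta G$. The condensate equation implies the HP relation identically if

$$
\Sigma R\phi=R\eta\qquad\text{for all }\phi\text{ and }G. \tag{27}
$$

This is Eq. (23) of Ref. [12], where it is used to fix the weights of the diagrams.

Condition (27) can be solved in general. Introduce $Y=G+(R\phi)(R\phi)^T$. The derivative of $\Lambda$ with respect to $\phi$ at fixed $Y$ is $\eta-R^T\Sigma R\phi$. Hence (27) holds if and only if $\Lambda$ depends on $Y$ alone.

A choice of diagrams and weights defines an approximation for every quartic O(2) model. It therefore suffices to test it on the integral

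$$
e^{-F/\varepsilon}=\int d^2\psi\,\exp\Big[-\frac1\varepsilon\Big(\frac r2\psi^2+\frac g4(\psi^2)^2-h\psi_1\Big)\Big],\qquad h>0, \tag{28}
$$

in which $\varepsilon$ counts loops. By symmetry, $\phi$ lies along the first axis and $G=\varepsilon\,\mathrm{diag}(\kappa_1,\kappa_2)$. Then $Y=\mathrm{diag}(\varepsilon\kappa_1,y)$, with $y=\phi^2+\varepsilon\kappa_2$.

Any finite sum of diagrams, reducible or not, is a polynomial. If it obeys (27), the Dyson equations $1/\kappa_a=r+\Sigma_{aa}$ give

$$
\frac1{\kappa_1}-\frac1{\kappa_2}=\sum_j\varepsilon^jP_j(\kappa_1,y). \tag{29}
$$

The sum is finite, may include negative $j$, and has polynomial coefficients $P_j$.

The approximate and exact theories both satisfy

$$
\frac{\partial F}{\partial h}=-\phi,\qquad \kappa_2=\frac\phi h,\qquad 2\frac{\partial F}{\partial r}=y+\varepsilon\kappa_1 .
$$

Suppose the approximate $F$ were correct through $\varepsilon^2$ on an open set of $(r,h)$. These relations would then make $\kappa_1$, $\kappa_2$ and $y$ correct through order $\varepsilon$.

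The exact values follow from the one-loop effective potential. With $w=\phi^2$, it is

$$
W(w)=\frac{rw}2+\frac{gw^2}4+\frac\varepsilon2\ln\big[(r+3gw)(r+gw)\big],
$$

and $1/\kappa_2=2W'$, $1/\kappa_1=2W'+4wW''$. Substituting $w=y-\varepsilon\kappa_2$, we obtain

$$
\frac1{\kappa_1}-\frac1{\kappa_2}=2gy-2\varepsilon g\big[\kappa_2+gy(9\kappa_1^2+\kappa_2^2)\big]+O(\varepsilon^2). \tag{30}
$$

Inside the bracket we may use the leading relation $\kappa_2=\kappa_1/(1-2gy\kappa_1)$.

At $\varepsilon=0$ the map $(r,h)\mapsto(\kappa_1,y)$ is locally invertible, so (29) and (30) must agree coefficient by coefficient. But the order-$\varepsilon$ coefficient in (30) has a double pole at $2gy\kappa_1=1$, whereas $P_1$ is a polynomial. This contradiction proves (d).

The pole comes from the loop with two Goldstone lines. Our functional passes the same test: here $d^2\psi=\frac12d\pi\,d\theta$, and the power counting that led to (25) applies unchanged.

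## V. Conclusions

The conflict between conserving and gapless approximations [2,3] depends on the choice of field. In the variables (2), a phase rotation shifts the mean field and leaves the propagator unchanged. Every Φ-derivable approximation is then gapless. The two-loop equations (12)–(14) conserve particle number and energy, treat the thermal excitations self-consistently and contain the Beliaev spectrum. In the original field, no finite functional obeying (27) reaches this accuracy.

These results have definite limits. The existence and error estimates are for a fixed grid spacing and large atom number, and the comparison with the exact theory is order by order in $1/N$. We have not treated the ultraviolet continuum limit, vortices or the critical region. The bound (24) is proved at imaginary frequencies. Finally, the argument for (d) assumes that the HP relation holds identically, and does not cover a functional that satisfies it only at its solutions.
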